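# Exponentially Small Tunneling Splittings in Constant-Width Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bound on the distribution of the doublet splittings in quantum billiards of constant width with real-analytic boundary. For almost every width in any family of parallel boundaries and every small $\sigma>0$, all high-lying wave numbers $k$ except a fraction $O(\sigma)$ form doublets with splitting at most $e^{-\sigma k}$. The eigenfunction of an isolated level is exponentially confined to a thin strip of phase space around the diameter orbits. For every width, the same conclusions hold apart from levels that lie in extremely tight groups of four or more. No random-matrix hypothesis is made, and the dynamics outside the strip is arbitrary. Tunneling between the two chaotic seas is therefore exponentially weak, and the free parameter of the known random-matrix splitting distribution must vanish exponentially.

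## I. Introduction

When two dynamically separated regions of phase space are time-reversed images of each other, the quantum levels they support come in close pairs. The splitting of a pair measures the rate of dynamical tunneling [1] between the regions. If the regions are chaotic, there are no explicit wave functions from which to compute it, and most of our knowledge rests on random-matrix models and semiclassical arguments [2].

Billiards of constant width provide a clean example. A particle never changes its sense of rotation [3], and the two halves of phase space are divided by a layer of Kolmogorov-Arnold-Moser (KAM) tori. Gutkin [4] described the resulting doublets and argued on physical grounds that their splittings are exponentially small. Dietz, Guhr, Gutkin, Miski-Oglu and Richter [5] measured them in superconducting resonators and found instead an algebraic decay of the average. From a random-matrix model they obtained the approximate distribution

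$$
P(\Delta)=\frac{2}{\sqrt\pi}\frac{\tau_2^2}{(\Delta+\tau_2^2)^2}\,e^{-4\tau_2^4/(\Delta+\tau_2^2)^2}\left[1+\frac{8\tau_2^4}{(\Delta+\tau_2^2)^2}\right] \tag{1}
$$

of the unfolded splittings. The scale $\tau_2^2$ was fitted to the data, and its dependence on $k$ was left open.

Rigorous results are scarce. Shnirelman [6] showed, for nearly integrable metrics, that separation by KAM tori produces gaps smaller than any power of $1/k$; see also Ref. [7]. Exponentially small splittings are known for integrable Liouville surfaces [8]. Popov [9] constructed quasimodes on KAM tori with errors $\exp(-ck^{1/\varrho})$, $\varrho>1$, but these describe regular states. We know of no proof of an exponential bound for tunneling between chaotic regions across KAM tori.

The aim of this article is to give such a proof for the billiard itself, thereby establishing the prediction of Ref. [4]. We use KAM quasimodes in the manner of Lazutkin and Colin de Verdière [6,10], and exponential weights in the manner of Combes and Thomas [11]. The device of showing that two regions cannot resonate simultaneously comes from localization theory [12]. Varying a parameter to control clusters of levels goes back to Hassell [13] and was applied to KAM systems by Gomes and Hassell [14].

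Section II describes the classical dynamics, and Sec. III states the result. In Secs. IV and V we express the boundary integral equation in a basis adapted to the tori. Section VI treats tunneling through a nonresonant zone, and Sec. VII shows that such a zone exists. The doublets are obtained in Sec. VIII, and Sec. IX contains our conclusions. Two technical derivations are given in the appendices.

## II. Constant-Width Billiards

Let $\alpha$ be the direction of the outer normal. The billiard $\Omega$ has the support function $h(\alpha)=R+h_0(\alpha)$, where $h_0\not\equiv0$ is real-analytic and contains only odd harmonics of order at least three. We assume $R>R_0=\max|h_0+h_0''|$, so that the radius of curvature $\rho=h+h''$ is positive. The origin is the Steiner point, so $h>0$. With $\tilde\rho(\alpha)=\rho(\alpha+\pi)$ we have $\rho+\tilde\rho=2R$.

Changing $R$ at fixed $h_0$ gives a family of parallel boundaries. In the notation of Ref. [5], this means changing $a_0$ and keeping the other $a_n$ fixed. Both billiards studied there satisfy our assumptions.

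We parametrize the boundary as $z(t)$, with $dt=\Lambda^{-1}\sqrt{\rho\tilde\rho}\,d\alpha$ and $\Lambda$ chosen so that $t$ has period $2\pi$. Then $|\dot z|=\Lambda\sqrt{\rho/\tilde\rho}$. Every normal meets the boundary again at the antipodal point $z(t+\pi)$. Hence the chord length $\ell(t,t')=|z(t)-z(t')|$ satisfies $\partial_s\ell(t,t+s)>0$ for $0\le s<\pi$ and $\partial_s\ell(t,t+s)<0$ for $\pi<s\le2\pi$. Moreover,

$$
\ell(t,t+\pi+s)=2R-\tfrac12bs^2+O(s^3),\qquad b=\Lambda^2/2R. \tag{2}
$$

The billiard map $T$ is generated by $y=-\partial_t\ell$ and $y'=\partial_{t'}\ell$. Here $y=|\dot z|\sin\vartheta$, with $\vartheta$ the angle to the normal. Near the diameter orbits $y=0$,

$$
t'=t+\pi-y/b+O(y^2),\qquad y'=y+O(y^3). \tag{3}
$$

We write $\|\cdot\|_r$ for the supremum norm on the strip $|\operatorname{Im}t|\le r$. Let $W$ be holomorphic on a strip, with $W'$ periodic and small. Then $t'\mapsto\ell(t,t')+W(t')$ has a unique critical point $\beta_W(t)$ near $t+\pi$, and we put

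$$
\Psi_W(t)=\ell(t,\beta_W(t))+W(\beta_W(t))-W(t).
$$

For real $W$, the curve $y=W'(t)$ is invariant exactly when $\Psi_W$ is constant. Since $\beta_W$ is a nondegenerate critical point,

$$
\Psi_{W+V}=\Psi_W+V\circ\beta_W-V+O(\|V'\|^2), \tag{4}
$$

where the norm is taken on a slightly wider strip.

Throughout, $C$ and $c$ denote positive constants depending only on $\Omega$. A small number $\delta$ is fixed first, and then $k$ is taken large. Constants $C_\delta$ may depend on $\delta$, but the widths of strips do not.

**Lemma 1.** There are $r_1>0$ and $\varepsilon=\varepsilon(\delta)\ge\delta$, with $\varepsilon\to0$ as $\delta\to0$, and a set $\mathcal P\subset[\delta,2\delta]$ of outer measure at least $c\delta$, with the following property. For $p\in\mathcal P$ there are real-analytic functions $W_p=pt+g_p$ and $\xi_p$, with $g_p$ and $\xi_p-t$ periodic, such that $\Psi_{W_p}$ is constant and

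$$
\xi_p\circ\beta_{W_p}=\xi_p+\omega_p,\qquad |e^{in\omega_p}-1|\ge c\delta|n|^{-3}\quad(n\ne0),
$$

$$
\|\xi_p-t\|_{r_1}\le\varepsilon,\qquad \|g_p\|_{r_1}\le\varepsilon\delta,\qquad \|g_p-g_{p'}\|_{r_1}\le\varepsilon|p-p'|.
$$

This is derived from Moser's twist theorem in Appendix A.

## III. Analytical result for the splitting distribution

Let $k_1\le k_2\le\dots$ be the Dirichlet wave numbers, called levels below, and let $u_j$ be real orthonormal eigenfunctions. Let $\Delta_j=\min_{i\ne j}|k_i-k_j|$. Denote by $E(k,\eta)$ the span of the $u_j$ with $|k_j-k|\le\eta$. We call $k_j$ *crowded* if $\dim E(k_j,k_j^{-9})\ge4$. For comparison, the mean level spacing is of order $1/k$.

The boundary function of $u$ is $f_u(t)=|\dot z|^{1/2}\partial_nu(z(t))$, and $f_j=f_{u_j}$. The symbol $\Pi$ denotes the projection onto the Fourier modes $e^{imt}$ indicated by its subscript. The mode $m$ corresponds to the momentum $y=m/k$.

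**Theorem.** There are $C,\sigma_0>0$ such that, for every $0<\sigma<\sigma_0$, the following holds at all sufficiently large wave numbers.

(a) If $k_j$ is not crowded and $\Delta_j>e^{-\sigma k_j}$, then
$$
\|\Pi_{|m|>C\sigma k_j}f_j\|\le e^{-\sigma k_j}\|f_j\|.
$$

(b) One can select disjoint pairs $(k_j,k_{j+1})$ with $k_{j+1}-k_j\le e^{-\sigma k_j}$ such that the number of unpaired levels in $[k,k+1]$ is at most $C\sigma k$ plus the number of crowded levels in $[k,k+2]$.

(c) For every $h_0$ and almost every $R>R_0$, statement (a) also holds for crowded levels, and (b) holds without the last term.

By Weyl's law, for almost every width the splitting distribution thus obeys

$$
\limsup_{k\to\infty}\frac{\#\{j:\ k_j\le k,\ \Delta_j>e^{-\sigma k_j}\}}{\#\{j:\ k_j\le k\}}\le C\sigma . \tag{5}
$$

Unfolding multiplies a splitting by $O(k)$, and the median of Eq. (1) is a fixed multiple of $\tau_2^2$. If Eq. (1) describes the splittings near $k$, then necessarily $\tau_2^2\le e^{-ck}$.

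## IV. The boundary integral operator

For $u\in H^2\cap H^1_0(\Omega)$, Rellich's identity reads

$$
\int h|f_u|^2dt=2k^2\|u\|^2+2\operatorname{Re}\langle(\nabla^2+k^2)u,\,x\cdot\nabla u\rangle .
$$

It gives the following two estimates, the second for $u\in E(k,\eta)$ with $\eta\le2$:

$$
\|f_u\|\le C\big(k\|u\|+\|(\nabla^2+k^2)u\|\big),\qquad \int h|f_u|^2dt=2k^2\|u\|^2\big(1+O(\eta)\big). \tag{6}
$$

We use the rescaled single-layer operator

$$
S_kf(t)=\frac k2\int_0^{2\pi}H_0^{(1)}\big(k\ell(t,t')\big)\,|\dot z(t)|^{1/2}|\dot z(t')|^{1/2}f(t')\,dt'.
$$

Green's formula gives $S_{k_j}f_j=0$. The next lemma is an approximate converse. We write $\|\cdot\|_*$ for the $H^{3/2}$ norm on the circle.

**Lemma 2.** Let $f\in L^2$, $S_kf\in H^{3/2}$ and $0<\eta\le1$. Then there is $u\in E(k,\eta)$ with $\|f_u-f\|\le Ck\eta^{-1}\|S_kf\|_*$.

*Proof.* Let $U$ be the outgoing single-layer potential with density $|\dot z|^{-1/2}f$. Its trace has $H^{3/2}$ norm at most $Ck^{-1}\|S_kf\|_*$. Outside a star-shaped domain, outgoing solutions satisfy [15]

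$$
\|\partial_nU\|_{L^2(\partial\Omega)}\le C\big(\|U\|_{H^1(\partial\Omega)}+k\|U\|_{L^2(\partial\Omega)}\big).
$$

By the jump relation, the interior normal derivative therefore equals the density up to $C\|S_kf\|_*$. Subtracting an $H^2$ extension of the trace gives $v\in H^2\cap H_0^1$ with

$$
\|(\nabla^2+k^2)v\|\le Ck\|S_kf\|_*,\qquad \|f_v-f\|\le C\|S_kf\|_*.
$$

Let $u$ be the projection of $v$ onto $E(k,\eta)$. Then $\|v-u\|\le(k\eta)^{-1}\|(\nabla^2+k^2)v\|$, and Eq. (6) applied to $v-u$ finishes the proof. ∎

Unidirectionality has an exact counterpart for the Fourier matrix of $S_k$. It holds for all modes, including glancing and evanescent ones.

**Lemma 3.** All matrix elements satisfy $|(S_k)_{nm}|\le Ck$. There is $K_0>1$ such that $|(S_k)_{nm}|\le Cke^{-c|m-n|}$ whenever $m\neq0$ and $n/m\le1/K_0$.

*Proof.* The function $H_0^{(1)}(k\ell)$ is bounded in $L^1$ of the torus, uniformly for $k\ge1$. This gives the first claim.

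The analytic function $\partial_{t'}\ell^2$ vanishes only at $t'=t$ and $t'=t+\pi$, and these zeros are simple. Hence $\partial_{t'}\ell^2=a(t,t')\sin(t'-t)$ with $a$ analytic and positive. The vector field

$$
Y=a(t,t')\,\partial_t+a(t',t)\,\partial_{t'}
$$

annihilates $\ell^2$. In the integral defining $(S_k)_{nm}$, change variables by the time-$\tau$ flow of $Y$. The Hankel function is unchanged. All other factors, including the Jacobian, are holomorphic in $\tau$ on a fixed disk. The integral is constant for real $\tau$, and hence on the whole disk.

For $m>0$ and $n\le m/K_0$, with $K_0$ large, we have $Y(mt'-nt)\ge c(|m|+|n|)$. At $\tau=i\tau_0$, with $\tau_0>0$ small and fixed, the factor $e^{i(mt'-nt)}$ therefore has modulus at most $e^{-c(|m|+|n|)}$. For $m<0$ take $\tau=-i\tau_0$. ∎

For small momenta we need the semiclassical expansion of $S_k$, which is derived in Appendix B.

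**Lemma 4.** For every small $r_0>0$ there are $r\in(0,r_0)$ and $\delta_1>0$ with the following property. Suppose $\|W'\|_{r_0}\le\delta_1$, and let $a$ and $e^{ikW}$ be periodic and holomorphic. Then for every $N$, uniformly on $|\operatorname{Im}t|\le r$,

$$
e^{-ikW}S_k(e^{ikW}a)=\sum_{i<N}k^{-i}\Big[A_ia+e^{ik\Psi_W}(B_ia)\circ\beta_W\Big]+O\Big(k^{-N}\big(1+|e^{ik\Psi_W}|\big)\|a\|_{r_0}\Big).
$$

The $A_i$ and $B_i$ are differential operators. Their coefficients are holomorphic functions of $t$, on a strip depending only on $\Omega$, and of $W'$ and finitely many of its derivatives. The leading operators are multiplications by functions $A_0=1+O(\|W'\|)$ and $B_0=-\mathrm i+O(\|W'\|)$.

We take $r_1$ smaller than the width of this strip, and set $r_0=r_1/4$ and $N=21$.

## V. Waves adapted to the KAM tori

Put $L=\lceil\log^2k\rceil$. Choose a maximal subset $Z$ of $k\mathcal P$ with mutual distances at least $4L$, and let $D(m)=\operatorname{dist}(m,Z)$. The integers with $D(m)\le L$ form the *patches*, and those with $D(m)\le L/2$ form the *core* $\mathcal C$. By maximality $\#Z\ge c\delta k/L$, so that

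$$
\#\mathcal C\ge c\delta k. \tag{7}
$$

Let $m$ lie in the patch around $kp\in Z$, and set $W=W_p+(m/k-p)\xi_p$. Then $e^{ikW}$ is periodic. By Eq. (4), $k\Psi_W=\psi_m+O(L^2/k)$ with a real constant $\psi_m$. Write the sum in Lemma 4 as $\mathcal Aa+e^{i\psi_m}\mathcal Ba$.

We work in the coordinate $\xi=\xi_p$. Up to operators of norm $O(k^{-1/2})$ from a strip to any smaller one,

$$
\mathcal Aa=A^p(\xi)\,a(\xi),\qquad \mathcal Ba=B^p(\xi)\,a(\xi+\omega_p).
$$

Here $A^p$ and $B^p$ depend only on $p$, and are close to $1$ and $-\mathrm i$.

We now solve $\mathcal Ba=\lambda\mathcal Aa+O(k^{-21})$ with a constant $\lambda$. By the Diophantine condition, the equation

$$
v(\xi+\omega_p)-v(\xi)-\mu=e(\xi) \tag{8}
$$

has a periodic solution $v$ and a constant $\mu$, both bounded by $C_\delta\|e\|$ on any smaller strip. Taking $e=-\log(B^p/A^p)$ gives $a_0=e^{v}$ and $\lambda_0=e^{\mu}$, with an error $O(k^{-1/2})$.

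Adding $(a_0v,\lambda_0\mu)$ to $(a,\lambda)$ changes the error by $\lambda_0A^pa_0$ times the left side of Eq. (8), up to terms smaller by a factor $O(k^{-1/2})$. Each further use of Eq. (8) therefore gains a factor $C_\delta k^{-1/2}$. Finitely many steps suffice, and they can be carried out within the strips of width between $r_1/2$ and $r_1$.

With $\chi_m=e^{ikW}a$ and $\varphi_m=e^{ikW}\mathcal Aa$ we obtain

$$
S_k\chi_m=\varphi_m\big(1+\lambda e^{i\psi_m}+G_m\big),\qquad\|G_m\|_r\le C_\delta k^{-21}. \tag{9}
$$

Write $\chi_m=e^{imt+i\gamma_m}$ and $\varphi_m=e^{imt+i\tilde\gamma_m}$. Then

$$
\gamma_m=kg_p+(m-kp)(\xi_p-t)-i\log a_0+O(k^{-1/2}),\qquad \tilde\gamma_m=\gamma_m-i\log A^p+O(k^{-1/2}).
$$

Set $\gamma_m=\tilde\gamma_m=0$ for $m\le\delta k/2$ and for $m\ge3\delta k$. For all remaining $m$, interpolate linearly in $m$. On the strip of width $r_1/2$, both families then satisfy

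$$
\|\gamma_m-\gamma_{m'}\|\le C\varepsilon|m-m'|,\qquad\|\gamma_m\|\le C\varepsilon\delta k. \tag{10}
$$

This follows from Lemma 1. The $O(C_\delta)$ differences between the amplitudes of different patches are absorbed, because patches are at least $2L$ apart and $L\to\infty$. Furthermore, $\|\gamma_m-\tilde\gamma_m\|\le C$, and the imaginary parts of both are bounded by $C_\delta$ for real $t$.

We identify a sequence with its Fourier series. Let $X$ and $\Phi$ map $e^{imt}$ to $\chi_m$ and $\varphi_m$, respectively.

**Lemma 5.** The operators $X$ and $\Phi$ are invertible. They and their inverses have norm at most $k^3$ on $L^2$ and on $H^{3/2}$, and matrix elements bounded by $Ce^{C\varepsilon\delta k-r|m-m'|/2}$. For periodic holomorphic $G$,

$$
\big|\big(\Phi^{-1}(\varphi_mG)\big)_{m'}\big|\le C\|G\|_r\,e^{-r|m-m'|/2}. \tag{11}
$$

*Proof.* Define $(\Gamma f)_{m'}=(2\pi)^{-1}\int f/\varphi_{m'}\,dt$. Shifting the contour to $\operatorname{Im}t=\pm r$ and using Eq. (10) gives

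$$
|\Gamma(\varphi_mG)_{m'}|\le\|G\|_re^{-(r-C\varepsilon)|m-m'|},\qquad |(\Gamma\Phi-1)_{m'm}|\le C\varepsilon|m-m'|\,e^{-(r-C\varepsilon)|m-m'|}.
$$

Thus $\Gamma\Phi$ is invertible, by a Neumann series, in the algebra of matrices with norm $\sum_ne^{r|n|/2}\sup_m|M_{m+n,m}|$. Since $\Phi-1$ has finite rank, $\Phi$ is invertible and $\Phi^{-1}=(\Gamma\Phi)^{-1}\Gamma$. This proves Eq. (11).

The choice $G=e^{-i\tilde\gamma_m}$ bounds the matrix elements of $\Phi^{-1}$, and a contour shift bounds those of $\Phi$. Finally, $\Phi-1$ has $O(k)$ nonzero columns, each of $H^{3/2}$ norm at most $C_\delta k^{3/2}$. Similarly, $\Gamma-1$ has $O(k)$ nonzero rows, with indices $O(k)$ and norms at most $C_\delta$. This gives the norm bounds. The proof for $X$ is the same. ∎

In these bases the core acts as a barrier.

**Lemma 6.** Let $\mathcal M=\Phi^{-1}S_kX$. There is $c_1>0$, independent of $\delta$, such that

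$$
|\mathcal M_{m'm}|\le k^{-20}e^{-c_1|m-m'|}
$$

whenever $m\ne m'$ and the closed interval between $m$ and $m'$ meets $\mathcal C$.

*Proof.* Put $K=6K_0$. We distinguish three cases.

(i) If $m$ lies in a patch, the claim follows from Eqs. (9) and (11).

(ii) Let $D(m)>L$ and $|m|\le K\delta k$. Apply Lemma 4 with $a=1$ and $W=(mt+\gamma_m)/k$. Let $kp\in Z$ be closest to $m$. Then

$$
k(W-W_p)=(m-kp)t+(\gamma_m-kg_p),\qquad\|\gamma_m-kg_p\|\le C\varepsilon D(m)+C_\delta .
$$

In Eq. (4), $\Psi_{W_p}$ is real, $\beta_{W_p}(t)-t=\pi+O(\delta)$ and $W'-W_p'=O(\delta)$. It follows that $|\operatorname{Im}k\Psi_W|\le C\varepsilon D(m)+C_\delta$. Hence $S_k\chi_m=\varphi_mG$ with $\|G\|_r\le C_\delta e^{C\varepsilon D(m)}$.

A core point lies between $m$ and $m'$, so $|m-m'|\ge D(m)-L/2\ge D(m)/2>L/2$. Equation (11) gives $|\mathcal M_{m'm}|\le C_\delta e^{-r|m-m'|/4}$. This suffices because $L/\log k\to\infty$.

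(iii) Let $m>K\delta k$. Then $m'\le3\delta k$ and $\mathcal M_{m'm}=\sum_n(\Phi^{-1})_{m'n}(S_k)_{nm}$. For $n\le m/K_0$ use the exponential bound of Lemma 3. For $n>m/K_0$ use $|(S_k)_{nm}|\le Ck$ and $n-m'\ge(m-m')/2K_0$. By Lemma 5, both parts are at most $Cke^{C\varepsilon\delta k-c|m-m'|}$. This suffices because $|m-m'|\ge3\delta k$. For $m<-K\delta k$ we have $m'>0$, and the same argument applies with signs reversed. ∎

## VI. Tunneling through a nonresonant zone

We say that the zone $\delta$ is *resonant* at $k$ if some nonzero $u\in E(k,k^{-9})$ satisfies

$$
\|(1-\Pi_{[\delta k/2,\,3\delta k]})f_u\|\le k^{-1/2}\|f_u\|. \tag{12}
$$

In the absence of a resonance, an eigenfunction can be cut in two with an exponentially small error.

**Proposition 7.** There is $c_0>0$, independent of $\delta$, with the following property. If $k=k_j$ is large and the zone $\delta$ is not resonant at $k$, then there is a function $f_j^+$ with

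$$
\|S_kf_j^+\|_*+\|\Pi_{m<0}f_j^+\|+\|\Pi_{m>3\delta k}(f_j-f_j^+)\|\le e^{-c_0\delta k}\|f_j\|. \tag{13}
$$

*Proof.* Put $F=X^{-1}f_j$, so that $\mathcal MF=0$. Define the weight

$$
w(m)=\tfrac12c_1\min\big\{\#(\mathcal C\cap(-\infty,m]),\ \#(\mathcal C\cap[m,\infty))\big\}.
$$

It has Lipschitz constant $c_1/2$ and vanishes outside the convex hull of $\mathcal C$. Also $w(m)=w(m')$ unless the closed interval between $m$ and $m'$ meets $\mathcal C$. At a median $m_*\in\mathcal C$ of the core, Eq. (7) gives $w(m_*)\ge c\delta k$.

Lemma 6 thus applies to every nonzero element of the commutator $[\mathcal M,e^w]$. For such an element $|m'|\le3\delta k+|m-m'|$. Schur's test gives, for $\tilde F=(e^w-1)F$,

$$
\|\mathcal M\tilde F\|_*=\|[\mathcal M,e^w]F\|_*\le Ck^{-18}\|e^wF\|.
$$

Suppose that $\|\tilde F\|\ge\|F\|$. Then $\|e^wF\|\le2\|\tilde F\|$, and Lemma 5 shows that $\tilde f=X\tilde F$ satisfies $\|S_k\tilde f\|_*\le Ck^{-12}\|\tilde f\|$. The sequence $\tilde F$ is supported in $[\delta k-L,2\delta k+L]$. By Lemma 5, the part of $\tilde f$ outside $[\delta k/2,3\delta k]$ is exponentially small relative to $\|\tilde f\|$. Lemma 2 with $\eta=k^{-9}$ now produces a function $u$ obeying Eq. (12), contrary to the hypothesis.

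Hence $\|\tilde F\|<\|F\|$, and so $\|e^wF\|\le2\|F\|$. Let $F^+=\Pi_{m>m_*}F$ and $f_j^+=XF^+$. Then $\mathcal MF^+=[\mathcal M,\Pi_{m>m_*}]F$. A nonzero element of this commutator has $m_*$ between $m$ and $m'$. Lemma 6 applies to it, and $w(m)\ge w(m_*)-c_1|m-m'|/2$. Consequently

$$
\|\mathcal MF^+\|_*\le Ck^{-18}e^{-w(m_*)}\|e^wF\|.
$$

Together with Lemma 5, this bounds the first term of Eq. (13). The other two terms involve only elements of $X$ at distance at least $\delta k/2$ from the diagonal. They are at most $Ck^3e^{C\varepsilon\delta k-r\delta k/4}\|f_j\|$. ∎

## VII. Absence of simultaneous resonances

We compare the zones $\delta$ and $\delta/10$. If both are resonant at $k$, the two functions in Eq. (12) and their complex conjugates have boundary functions concentrated on four disjoint Fourier ranges. They are then linearly independent. Thus **at a large level that is not crowded, one of the two zones is nonresonant.**

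For almost every $R$, the restriction on crowding can be dropped. The reason is that nearly degenerate states must move at the same speed when $R$ is varied, whereas states in the two zones do not.

**Lemma 8.** For almost every $R$ and all large $k$, any two normalized $u,u'\in E(k,k^{-9})$ satisfy $\big|\|f_u\|^2-\|f_{u'}\|^2\big|\le C$.

*Proof.* Let $R$ range over a compact interval $I\subset(R_0,\infty)$. Choose a smooth vector field $\mathbf v$ that equals the outer normal on the corresponding and nearby boundaries. Transport functions unitarily along its flow. The Dirichlet integral becomes a family of forms $Q_R$ on a fixed space, with $|\partial_RQ_R|+|\partial_R^2Q_R|\le CQ_R$. Integration by parts gives Hadamard's formula in the form

$$
\partial_RQ_R[u]=-\|f_u\|^2+2\operatorname{Re}\big\langle(\nabla^2+k^2)u,\ (\mathbf v\cdot\nabla+\tfrac12\operatorname{div}\mathbf v)u\big\rangle. \tag{14}
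$$

By Ky Fan's principle, $\Sigma_j(R)=k_1^2+\dots+k_j^2$ is the minimum of the sum of $Q_R$ over $j$ orthonormal functions. Since $\Sigma_j\le Cj^2$, it has Lipschitz constant $Cj^2$. Put $x=j^{-4}$ and

$$
D_j(R)=2\Sigma_j(R)-\Sigma_j(R+x)-\Sigma_j(R-x).
$$

Using the minimizer at $R$ as a trial family at $R\pm x$ gives $D_j\ge-Cj^2x^2$. The integral of $D_j$ over $I$ telescopes and is at most $Cj^2x^2$. By Markov's inequality, the set where $D_j>j^4x^2$ has measure $O(j^{-2})$. By the Borel-Cantelli lemma, for almost every $R$ we have $D_j\le j^4x^2$ for all large $j$.

Fix such an $R$, and let $k_j$ be the lowest level in $E(k,k^{-9})$, so that $j\asymp k^2$. Use the trial family $u_1,\dots,u_{j-1},u$ at $R+x$, and the family $u_1,\dots,u_{j-1},u'$ at $R-x$. Since $Q_R[u]$ and $Q_R[u']$ are at most $k_j^2+Ck^{-8}$, this gives

$$
-j^4x^2\le-D_j\le Ck^{-8}+x\big(\partial_RQ_R[u]-\partial_RQ_R[u']\big)+Cj^2x^2.
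$$

Divide by $x$ and use Eq. (14), whose last term is $O(k^{-7})$. We obtain $\|f_u\|^2-\|f_{u'}\|^2\le C$. Now exchange $u$ and $u'$. ∎

**Proposition 9.** For almost every $R$ and every small $\delta$, the zones $\delta$ and $\delta/10$ are not both resonant at any sufficiently large $k$.

*Proof.* Consider normalized functions $u$ that obey Eq. (12) along a sequence $k\to\infty$. Along a subsequence, $f_u/\|f_u\|$ has a semiclassical measure $\mu$. It is a probability measure on $\delta/2\le y\le3\delta$.

We use a standard propagation result [16]: if $u$ obeys the Dirichlet condition and $\|(\nabla^2+k^2)u\|=o(k)\|u\|$, then away from glancing the measure $\nu=\mu/\cos\vartheta$ is invariant under $T$.

Resolving a chord along the normals and unit tangents $\mathbf t$ at its ends gives

$$
\ell=h(t)\cos\vartheta+h(t')\cos\vartheta'+(z\cdot\mathbf t)(t')\sin\vartheta'-(z\cdot\mathbf t)(t)\sin\vartheta .
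$$

By Eq. (6) and the invariance of $\nu$,

$$
\lim\frac{2k^2}{\|f_u\|^2}=\int h\,d\mu=R+\frac12\int\big(\ell-R\cos\vartheta-R\cos\vartheta'\big)\,d\nu .
$$

Equations (2) and (3), together with $|\dot z|=\Lambda\sqrt{\rho/\tilde\rho}$, yield

$$
\ell-R\cos\vartheta-R\cos\vartheta'=\frac{y^2}{4b}\,q(t)+O(y^3),\qquad q=\frac{(\rho-\tilde\rho)^2}{\rho\tilde\rho}.
$$

The function $q$ has period $\pi$. Its mean $\bar q$ is positive because $\Omega$ is not a disk. Let $q_1$ be a $\pi$-periodic primitive of $q-\bar q$. One bounce changes $yq_1(t)$ by $-y^2(q-\bar q)/b+O(y^3)$, and this change has $\nu$-integral zero. Therefore

$$
\lim\frac{2k^2}{\|f_u\|^2}=R+\frac{\bar q}{8b}\int y^2\,d\nu+O(\delta^3).
$$

The total mass of $\nu$ is $1+O(\delta^2)$. Up to $O(\delta^4)$, the last integral is thus at least $0.25\,\delta^2$ for the zone $\delta$, and at most $0.09\,\delta^2$ for the zone $\delta/10$. For small $\delta$ the two limits differ. If both zones were resonant along a sequence, the two values of $\|f_u\|^2$ would differ by an amount of order $k^2$. This contradicts Lemma 8. ∎

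## VIII. Formation of the doublets

We now prove the Theorem. Set $\delta=30\sigma/c_0$, and call a level *good* if one of the zones $\delta$ and $\delta/10$ is nonresonant there. By Sec. VII, all large levels that are not crowded are good, and for almost every $R$ all large levels are good. For a good level, Eq. (13) holds with $e^{-3\sigma k_j}\|f_j\|$ on the right side.

**Lemma 10.** Consider an odd number of good levels in $[k,k+k^{-1}]$, at distance more than $\frac12e^{-\sigma k}$ from all other levels. Then their eigenfunctions have a real normalized linear combination $u$ with

$$
\|\Pi_{|m|>4\delta k}f_u\|\le e^{-\sigma k}\|f_u\|. \tag{15}
$$

*Proof.* Let $E$ be the real span of these eigenfunctions; its dimension is $O(k^2)$. Apply Lemma 2 to each $f_j^+$, at the wave number $k_j$ and with $\eta=\frac12e^{-\sigma k}$. This gives $u_j^+$ in the complexification of $E$ with $\|f_{u_j^+}-f_j^+\|\le Ck^2e^{-2\sigma k}$. Define a real linear map of $E$ by

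$$
Ju_j=i\big(u_j^+-\overline{u_j^+}\big).
$$

Write $\Pi=\Pi_{m>4\delta k}$. Complex conjugation reverses Fourier indices, so Eq. (13) gives, for every normalized $u\in E$,

$$
\|\Pi f_{Ju}-i\,\Pi f_u\|\le Ck^3e^{-2\sigma k}.
$$

The dimension of $E$ is odd, so $J$ has a normalized real eigenvector $u$ with a real eigenvalue $\lambda$. Since $|\lambda-i|\ge1$, we obtain $\|\Pi f_u\|\le Ck^3e^{-2\sigma k}$. As $f_u$ is real, the same bound holds for $m<-4\delta k$. Finally, $\|f_u\|\ge ck$ by Eq. (6). ∎

Applied to a single level, Lemma 10 gives statement (a).

For (b), link $k_j$ and $k_{j+1}$ whenever $k_{j+1}-k_j\le e^{-\sigma k_j}$. This divides the spectrum into clusters. By Weyl's law, a cluster starting at $k$ has width $O(k^2e^{-\sigma k})$. Its distance from the other levels exceeds $\frac12e^{-\sigma k}$. Pair consecutive levels within each cluster, leaving the lowest one unpaired if their number is odd.

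Consider the odd clusters that start in $[k,k+1]$. Those containing a level that is not good are no more numerous than the crowded levels in $[k,k+2]$. Lemma 10 assigns to the remaining $n$ clusters orthonormal functions $u^{(1)},\dots,u^{(n)}\in E(k,2)$. By Eqs. (6) and (15), each of them satisfies

$$
\|\Pi_{|m|\le5\delta k}f_{u^{(i)}}\|^2\ge ck^2.
$$

The map $u\mapsto f_u$ has norm at most $Ck$ on $E(k,2)$, again by Eq. (6). Bessel's inequality gives $\sum_i|\langle f_{u^{(i)}},e^{imt}\rangle|^2\le Ck^2$ for each $m$. Summing over $|m|\le5\delta k$ yields $n\le C\delta k$, which proves (b).

For almost every $R$ all large levels are good, and the same arguments give (c). ∎

## IX. Conclusions

We have shown that, for almost every width, the typical doublet splitting of an analytic constant-width billiard is exponentially small in $k$. The fraction of levels that miss the rate $\sigma$ is at most proportional to $\sigma$. For these widths, every high-lying eigenfunction that is not exponentially confined near the diameter orbits has an exponentially close partner, whether it is regular or chaotic.

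This reconciles the prediction of Ref. [4] with the observation of Ref. [5]. The average splitting may decay algebraically, but by Eq. (5) it is then carried by a vanishing fraction of the levels. It does not represent the scale of the distribution, and a fitted value of $\tau_2$ cannot persist at high energies.

The result has three limitations. We prove upper bounds only, so the shape of the distribution on its own exponentially small scale remains open. The exceptional null set of widths is not identified, so for a prescribed billiard, such as those of Ref. [5], only statements (a) and (b) are guaranteed. Finally, we have not estimated the wave number at which the asymptotic regime begins, and we make no claim about the measured frequency range.

## Appendix A: Derivation of the estimates for the KAM tori

We use Moser's small-twist theorem in the following form [17, §32]. Consider a map

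$$
t\mapsto t+\kappa Y+e_1,\qquad Y\mapsto Y+e_2,\qquad 0<|\kappa|\le1,
$$

that is real-analytic on a fixed complex neighborhood of $1\le Y\le2$. Suppose that every closed curve around the annulus meets its image, and that $(|e_1|+|e_2|)/|\kappa|$ is small. Let $\omega/\kappa\in[5/4,7/4]$, with $|e^{in\omega}-1|\ge c|\kappa||n|^{-3}$ for $n\ne0$. Then there is an invariant curve $t=\xi+u(\xi)$, $Y=v(\xi)$, on which the map is $\xi\mapsto\xi+\omega$. The functions $u$ and $v-\omega/\kappa$ are holomorphic on a fixed strip. They tend to zero there, uniformly in $\kappa$ and $\omega$, as $(|e_1|+|e_2|)/|\kappa|\to0$.

With $y=\delta Y$, Eq. (3) shows that the exact symplectic map $T^2$ has this form, with $\kappa=-2\delta/b$ and $e_1,e_2=O(\delta^2)$. For small $c$ in the Diophantine condition, the admissible frequencies fill a set of measure at least a constant times $\delta$.

The image under $T$ of one of these curves is $T^2$-invariant and meets the curve. Since orbits on the curve are dense, the two coincide. On the curve, $T$ commutes with an irrational rotation, so it is itself a rotation. It is Diophantine because $|e^{in\omega}-1|\ge\frac12|e^{2in\omega}-1|$. Write the curve as $y=p+g_p'(t)$, with $g_p$ of mean zero. This gives all of Lemma 1 except the Lipschitz bound and the measure of $\mathcal P$.

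Lipschitz dependence of KAM tori is classical [18]. We include a short proof of the form we need. For two curves write

$$
W_{p'}-W_p=(p'-p)\xi+e(\xi),\qquad\xi=\xi_p,
$$

with $e$ periodic. On a fixed strip, of width $4r_2$ say, $\|e'\|_{4r_2}\le C\varepsilon\delta$. Both functions $\Psi$ are constant. By Eq. (4), $e(\xi+\omega_p)-e(\xi)$ is therefore constant up to $O(\|W_{p'}'-W_p'\|^2)$. Solving by Fourier series gives

$$
\|e'\|_{2r_2}\le C\delta^{-1}\big(|p'-p|^2+\|e'\|_{3r_2}^2\big).
$$

By the three-lines theorem, $\|e'\|_{3r_2}^2\le\|e'\|_{2r_2}\|e'\|_{4r_2}\le C\varepsilon\delta\|e'\|_{2r_2}$. The last term can thus be absorbed, and

$$
\|e'\|_{2r_2}\le C\min\big\{\varepsilon\delta,\ |p'-p|^2/\delta\big\}\le C\sqrt\varepsilon\,|p'-p|.
$$

The Lipschitz bound follows after replacing $\varepsilon$ by $C\sqrt\varepsilon$ and narrowing the strip.

It implies $|\omega_{p'}-\omega_p|\le C\sup|\beta_{W_{p'}}-\beta_{W_p}|\le C|p'-p|$. The frequencies fill a set of measure at least $c\delta$, so $\mathcal P$ has outer measure at least $c\delta$.

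## Appendix B: Derivation of the semiclassical expansion

Put $t'=t+s$ with $0\le s\le2\pi$. The function $\ell(t,t+s)$ continues holomorphically in $t$ and $s$. Deform the path of integration to $s=x+i\tau\sin x$, $0\le x\le2\pi$, with a small fixed $\tau<r_0/2$. Let $\zeta(x)=x(2\pi-x)(x-\pi)^2$.

For real $t$, the sign of $\partial_s\ell$ and Eq. (2) give

$$
\operatorname{Im}\ell=\tau\sin x\ \partial_s\ell(t,t+x)+O(\tau^3|\sin x|^3)\ge c\tau\zeta(x).
$$

The derivative of $\ell(t,t+s)$ with respect to $t$ vanishes at $s=0$ and $s=2\pi$, and to second order at $s=\pi$. The bound therefore persists for $|\operatorname{Im}t|\le r$ if $r$ is a sufficiently small multiple of $\tau$. The deformed integral is the holomorphic continuation in $t$.

We have $|W(t+s)-W(t)|\le\delta_1|s|$. Near $s=2\pi$ we use periodicity to replace $s$ by $s-2\pi$. For small $\delta_1$, the part of the path outside fixed small neighborhoods of $0$, $\pi$ and $2\pi$ then contributes $O(e^{-ck})\|a\|_{r_0}$, after division by $e^{ikW(t)}$.

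Near the endpoints, substitute $s=\varsigma/k$. The integrand is bounded by $C\|a\|_{r_0}(1+|\log|\varsigma||)e^{-c|\varsigma|}$. Taylor expansion in $1/k$ gives the operators $A_i$, with a remainder $O(k^{-N})\|a\|_{r_0}$. Their coefficients are polynomials in derivatives of $W'$, with holomorphic coefficients in $t$, multiplied by Laplace transforms of powers times derivatives of $H_0^{(1)}$. These transforms are holomorphic in $W'/|\dot z|$ near zero. In particular,

$$
A_0=\frac12\int_{-\infty}^\infty H_0^{(1)}(|x|)\,e^{ixW'/|\dot z|}\,dx=\big(1-W'^2/|\dot z|^2\big)^{-1/2}.
$$

Near $s=\pi$, insert the large-argument expansion of $H_0^{(1)}$. By Eq. (2), the phase has the single nondegenerate saddle $t'=\beta_W(t)$, at distance $O(\delta_1)$ from the path. Move the path locally through this saddle. The method of steepest descent gives the terms $e^{ik\Psi_W}(B_ia)\circ\beta_W$, with a remainder $O(k^{-N})(1+|e^{ik\Psi_W}|)\|a\|_{r_0}$. The coefficients are the usual local expressions at the saddle, and have the stated holomorphy. At $W'=0$, using $|\dot z(t)||\dot z(t+\pi)|=\Lambda^2=2Rb$,

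$$
B_0=\frac k2\sqrt{\frac1{\pi kR}}\sqrt{\frac{2\pi}{kb}}\ \Lambda\,e^{-i\pi/2}=-\mathrm i .
$$

This proves Lemma 4.
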